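\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Saturation of quantum phase slips in one-dimensional superfluids in a long periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate to all orders the rate of quantum phase slips in a one-dimensional superfluid that flows at zero temperature through a weak commensurate lattice of length $L$. The known rate $\Gamma_0\propto Lp^{2K-2}$, where $p$ is the flow momentum and $K$ the Tomonaga-Luttinger parameter, treats the slips as independent. For the sine-Gordon model with $K>2$, we prove that in the weak-lattice limit the slips have the statistics of a six-vertex quantum circuit. The persistence probability still decays exactly at the rate $\Gamma_0$. The stationary rate, which determines the dissipation, is instead $\Gamma=(u/2\ell)F_K(L/\ell)$, where $u$ is the sound velocity and $\ell\propto p^{1-K}$. We obtain $F_K$ in closed form whenever $K$ is not an even integer. The known law is recovered for $L\ll\ell$, while for $L\gg\ell$ the rate is independent of $L$ and scales as $p^{K-1}$. For irrational $K$ its coefficient is given by the edge of the Hofstadter spectrum at flux $K/2$.
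\end{abstract}

\maketitle

\section{Introduction}

Superflow in one dimension (1D) dissipates even at zero temperature, because the phase of the order parameter can unwind by tunneling. Such quantum phase slips have been investigated through the resistance of superconducting nanowires~\cite{arutyunov} and the damping of Bose gases in optical lattices~\cite{fertig,tanzi}. Cold-atom experiments have also realized weak commensurate lattices~\cite{haller} and lattices of finite length between reservoirs~\cite{lebrat}. A central task for theory is to find the mean number $\Gamma$ of slips per unit time, since a steady flow is accompanied by a drop $2\pi\hbar\Gamma$ of the chemical potential.

For a periodic potential of length $L$, Danshita and Polkovnikov~\cite{dp} obtained the nucleation rate $\Gamma_0\propto Lp^{2K-2}$ from a numerical instanton calculation. Here $p$ is the flow momentum and $K$ the Tomonaga-Luttinger (TL) parameter. They confirmed this law in the Bose-Hubbard model by computing the persistence probability, i.e., the probability of remaining in the initial state. The law was later applied to the damping of trapped gases~\cite{danshita13}. It also follows from second-order perturbation theory in the slip amplitude~\cite{zaikin,arutyunov}, and at that order the slips are Poissonian~\cite{semenov}. The nonlinear transport is known to all orders for a point barrier~\cite{fls}. Extended lattices between leads have been treated perturbatively or at couplings where they map onto free fermions~\cite{starykh,ponomarenko}. To our knowledge, the stationary rate in a lattice in the superfluid regime $K>2$ has not been calculated beyond the approximation of independent slips.

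In this paper we calculate it exactly in the limit of a weak and long lattice. We show that $\Gamma_0$ is the exact decay rate of the persistence probability, but that the stationary rate is
\begin{equation}
\Gamma=\Gamma_0\frac{F_K(z)}{z},\qquad z=\sqrt{\frac{2\Gamma_0L}{u}},
\label{eq:main}
\end{equation}
where $u$ is the sound velocity and
\begin{equation}
F_K(z)=\frac{d}{dz}\ln\,(0|e^{zJ}|0).
\label{eq:F}
\end{equation}
The matrix $J$ acts on auxiliary states $|n)$, $n=0,1,\dots$, and its only nonzero elements are
\begin{equation}
J_{n-1,n}=J_{n,n-1}=\left|\frac{\sin(n\pi K/2)}{\sin(\pi K/2)}\right|.
\label{eq:J}
\end{equation}
The formula holds for every $K>2$ that is not an even integer. The law of Ref.~\onlinecite{dp} is its first term at small $z$. At large $z$ the function $F_K$ saturates, so that $\Gamma\propto p^{K-1}$ with no factor of $L$. The reason is that the waves emitted by a slip obey anyonic statistics and interfere with later slips.

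The derivation reduces the sine-Gordon model to a six-vertex circuit. Such circuits are known as light-cone regularizations of the massive Thirring model~\cite{destri}; here the circuit describes resonant emission from the flowing state. To solve it we use the matrix-product method that Prosen introduced for the boundary-driven XXZ chain~\cite{prosen}, which was extended to circuits in Refs.~\onlinecite{vanicat,popkov}. Our contribution is the reduction, the control of the continuum and long-time limits, and the resulting rate.

We define the model and the limit in Sec.~\ref{sec:model} and prove the reduction in Sec.~\ref{sec:circuit}. Equation~(\ref{eq:main}) is derived in Sec.~\ref{sec:rate}. Section~\ref{sec:disc} discusses its consequences and its range of validity, and Sec.~\ref{sec:check} compares it with independent calculations. Section~\ref{sec:sum} contains our conclusions.

\section{Sine-Gordon model}
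\label{sec:model}

We consider a TL liquid on a ring whose circumference is sent to infinity first. A commensurate lattice acts on the segment $0<x<L$. The Hamiltonian is~\cite{giamarchi}
\begin{eqnarray}
H&=&\frac{\hbar u}{2\pi}\int dx\left[K(\partial_x\theta)^2+K^{-1}(\partial_x\phi)^2\right]\nonumber\\
&&+\,2\hbar\lambda\int_{(x,t)\in D}dx\,\cos2\phi .
\label{eq:H}
\end{eqnarray}
Here $\theta$ is the superfluid phase, $-\partial_x\phi/\pi$ is the density fluctuation, and $D$ is the space-time region in which the lattice is on. In the cosine we use the standard cutoff $e^{-a|k|/2}$ on the modes of $\phi$. We write $t_0=a/u$ and $\lambda=yu/a^2$, where $y$ is the dimensionless lattice strength.

In terms of $\xi=t-x/u$ and $\eta=t+x/u$, we take
\begin{equation}
D=\{0<x<L,\ 0<\xi<\tau\}.
\label{eq:D}
\end{equation}
Each point of the segment thus feels the lattice for a time $\tau$, and the lattice is switched on and off by fronts moving at the speed of sound. This choice simplifies the limit $\tau\to\infty$.

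The initial state has no phonons and carries the momentum $p=\hbar\,\partial_x\theta>0$. The cosine is a sum of two unitary operators, $2\cos2\phi=V^++V^-$. The operator $V^+$ creates a slip: it lowers the winding number by one and releases the energy $2\hbar\omega$, where $\omega=uKp/\hbar$. In the interaction picture the evolution operator is
\begin{equation}
U={\cal T}\exp\Big[-i\lambda\int_Ddx\,dt\,(V^++V^-)\Big],
\end{equation}
with $dx\,dt=(u/2)\,d\xi\,d\eta$. The correlation functions in the initial state factorize as
\begin{equation}
\langle V^{s_1}(x_1,t_1)V^{s_2}(x_2,t_2)\cdots\rangle=W_s(\xi)W_s(\eta).
\end{equation}
They vanish unless $\sum_js_j=0$, in which case
\begin{equation}
W_s(\xi)=e^{-i\omega\sum_js_j\xi_j}\prod_{j<k}\Big(1+\frac{i\xi_{jk}}{t_0}\Big)^{Ks_js_k},
\label{eq:W}
\end{equation}
where $\xi_{jk}=\xi_j-\xi_k$.

For two operators in the order $V^-V^+$, the integral of $W_s$ over the relative coordinate is
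\begin{equation}
\kappa=\int\frac{e^{i\omega\xi}\,d\xi}{(1+i\xi/t_0)^{K}}
=\frac{2\pi t_0(\omega t_0)^{K-1}e^{-\omega t_0}}{\Gamma_{\rm E}(K)},
\label{eq:kappa}
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function. For the order $V^+V^-$ the integral is zero. The golden rule therefore gives
\begin{equation}
\Gamma_0=\frac{uL}{2\ell^2},\qquad \ell=\frac{1}{\lambda\kappa}.
\label{eq:G0}
\end{equation}
For $pa\ll\hbar$ we have $\ell\propto p^{1-K}/y$, so that Eq.~(\ref{eq:G0}) is the law of Ref.~\onlinecite{dp}. The variable in Eq.~(\ref{eq:main}) is $z=L/\ell$.

By the weak-lattice limit we mean $y\to0$ with $p$, $K$, $L/\ell$, and $u\tau/\ell$ fixed. The last two parameters are arbitrary, and every even order of perturbation theory survives. Let $P_N$ be the probability that the winding number has decreased by $N$. We will show that the $P_N$ converge to a probability distribution, and we define
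\begin{equation}
\bar N(\tau)=\sum_NN\lim_{y\to0}P_N,\qquad
\Gamma=\lim_{\tau\to\infty}\frac{\bar N(\tau)}{\tau}.
\label{eq:def}
\end{equation}
Times and rates are understood in units of $\ell/u$ and $u/\ell$.

\section{Reduction to a six-vertex circuit}
\label{sec:circuit}

We cut the $\xi$ and $\eta$ axes into cells of length $\delta=2L/(uM)$, with $M$ an integer, and place a two-level system in each cell. The $\xi$ cells move to the right and have occupations $r_i=0,1$ and raising operators $\sigma_i^+$. The $\eta$ cells move to the left and have occupations $l_j$ and raising operators $\tilde\sigma_j^+$. Cells $i$ and $j$ meet at the time $(i+j)\delta/2$, and they meet in $D$ if $1\le i\le\tau/\delta$ and $1\le j-i\le M$. With $q=e^{i\pi K/2}$ and ${\rm sgn}\,0=0$, we define anyonic operators
\begin{eqnarray}
\alpha_i^+&=&\sigma_i^+\,q^{\sum_{i'}{\rm sgn}(i-i')r_{i'}},\nonumber\\
\beta_j^+&=&\tilde\sigma_j^+\,q^{\sum_{j'}{\rm sgn}(j-j')l_{j'}},
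\end{eqnarray}
and their adjoints $\alpha_i^-$ and $\beta_j^-$. The circuit starts with all cells empty, and at each meeting in $D$ it applies the gate
\begin{equation}
\exp[-i\varepsilon(\alpha_i^+\beta_j^++\alpha_i^-\beta_j^-)],\qquad
\varepsilon=\frac zM=\frac{u\delta}{2\ell}.
\label{eq:gate}
\end{equation}
Two gates commute if $(i-i')(j-j')<0$, because the exchange phases of $\alpha$ and $\beta$ then cancel.

Let $P_N^\delta$ be the probability that $N$ right-moving cells are occupied at the end. We prove that the following limits exist and are equal:
\begin{equation}
\lim_{y\to0}P_N=\lim_{\delta\to0}P_N^\delta .
\label{eq:red}
\end{equation}
We first bound $W_s$, then compare the two perturbation series term by term, and finally control their remainders. In this section $C$ denotes constants that depend only on $K$.

For the bound we use Onsager's electrostatic argument and a count of nearest-neighbor graphs, as is done for Coulomb gases~\cite{onsager}. Set $t_0=1$ for the moment, and let $w_j$ be the distance from $\xi_j$ to the nearest other point. The function
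\begin{equation}
\Psi(\xi,\chi)=-\sum_js_j\ln\big|\xi-\xi_j+i(|\chi|+\tfrac12)\big|
\end{equation}
is the planar Coulomb potential of charges $s_j$ spread along the line $\chi=0$ with densities $s_j/\{2\pi[(\xi-\xi_j)^2+1/4]\}$. For a neutral configuration, integration by parts and the Poisson formula give
\begin{equation}
-\ln|W_s|=\frac{K}{4\pi}\int d\xi\,d\chi\,|\nabla\Psi|^2 .
\end{equation}
The disks of radius $w_j/2$ around the points $\xi_j$ are disjoint. Let $Q_j(R)$ be the charge within a distance $R$ of $\xi_j$. By Gauss's law and the Schwarz inequality, a disk with $w_j>2$ contributes at least $(K/2)\int_1^{w_j/2}Q_j^2\,dR/R$. The tails of the densities give, for $R\le w_j/2$,
\begin{equation}
Q_j^2\ge2s_jQ_j-1\ge1-\frac{2}{\pi R}-\frac{8R}{\pi}\sum_{k\ne j}\xi_{jk}^{-2}.
\end{equation}
The integral is thus at least $\ln(w_j/2)-2/\pi-(4/\pi)\sum_{k\ne j}w_j/\xi_{jk}^2$. For fixed $k$, the intervals $|\xi-\xi_j|<w_j/2$ with $j\ne k$ and $w_j>2$ are disjoint, and on them $1\le|\xi-\xi_k|\le3|\xi_{jk}|/2$. The sum of $w_j/\xi_{jk}^2$ over these $j$ is therefore at most $(9/4)\int_{|\xi|>1}d\xi/\xi^2=9/2$. It follows that
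\begin{equation}
|W_s(\xi)|\le\prod_jf(w_j),\qquad f(w)=\frac{C}{(1+|w|)^{K/2}}.
\label{eq:ons}
\end{equation}
The function $f$ is integrable because $K>2$.

Now join each point to its nearest neighbor. For almost every configuration, each component of this graph is a pair of mutual nearest neighbors with a rooted tree attached to each member. For a fugacity $\zeta(\xi)\ge0$, define
\begin{equation}
\Xi=\sum_k\frac1{k!}\sum_{s_1,\dots,s_k}\int|W_s(\xi)|\prod_{j=1}^k\zeta(\xi_j)\,d\xi_j .
\end{equation}
Summing Eq.~(\ref{eq:ons}) over all such graphs gives
\begin{equation}
\ln\Xi\le\frac12\int d\xi\,d\xi'\,\tilde\zeta(\xi)\tilde\zeta(\xi')f(\xi-\xi')^2 ,
\end{equation}
where the sum over rooted trees $\tilde\zeta$ is the smallest solution of $\tilde\zeta=2\zeta\exp(f*\tilde\zeta)$. If $\zeta\le\zeta_0=(2e\int f)^{-1}$, iteration gives $\tilde\zeta\le2e\zeta$, and hence
\begin{equation}
\ln\Xi\le C\int\zeta^2\,d\xi .
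\label{eq:Xi}
\end{equation}
The restriction $\zeta\le\zeta_0$ can be dropped. Indeed, $\Xi$ is the average of $\exp(2\int\zeta\cos\varphi\,d\xi)$ over a field $\varphi$ with a uniformly distributed offset and Gaussian increments of variance $K\ln(1+\xi^2)$. The region where $\zeta>\zeta_0$ adds at most $(2/\zeta_0)\int\zeta^2d\xi$ to this exponent.

Take disjoint intervals of length $\Delta$, and confine $N_\nu$ specified points to the $\nu$th interval. Choosing $\zeta^2=N_\nu/\Delta$ there, keeping the corresponding term of $\Xi$, and restoring $t_0$, we obtain
\begin{equation}
\sum_s\int|W_s|\prod_jd\xi_j\le\prod_\nu(Ct_0\Delta)^{N_\nu/2}\sqrt{N_\nu!}.
\label{eq:mom}
\end{equation}

We next compare the two series. Up to a power of $i$, a term of order $2n$ in $P_N$ is
\begin{equation}
\Big(\frac{\lambda u}{2}\Big)^{2n}\int\Theta\,W_s(\xi)W_s(\eta)\prod_{j=1}^{2n}d\xi_j\,d\eta_j .
\label{eq:term}
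\end{equation}
The indicator function $\Theta$ confines the points to $D$ and imposes the time orderings in $U$ and $U^\dagger$. The signs of the operators in $U$ add up to $N$.

By Eq.~(\ref{eq:ons}), a graph with $k$ components contributes $O(\ell^k)$ to the $\xi$ integral, and likewise for $\eta$. Since $\lambda\propto1/\ell$, only graphs made of $n$ pairs survive. For each pair we use as variables the position of one member, in units of $\ell/u$, and the unscaled separation. The prefactor is then independent of $y$, and Eq.~(\ref{eq:ons}) bounds the integrand by an integrable function. We may therefore take the limit under the integral.

If a pair is charged, $W_s$ tends to zero. If all pairs are neutral, the moduli of the factors linking different pairs cancel in Eq.~(\ref{eq:W}), and their phases tend to $q^{s_js_k{\rm sgn}\,\xi_{jk}}$. Integrating over the separations with Eq.~(\ref{eq:kappa}) amounts to the replacement
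\begin{equation}
W_s\to\kappa^n\sum_{\Pi}\prod_{(j,k)\in\Pi}\!\delta_{\rm D}(\xi_{jk})
\!\!\prod_{\substack{j<k\\(j,k)\notin\Pi}}\!\!q^{s_js_k{\rm sgn}\,\xi_{jk}}.
\label{eq:wick}
\end{equation}
Here $\delta_{\rm D}$ is the Dirac function, and $\Pi$ runs over the pairings in which every pair has the order $V^-V^+$. This is the Wick rule of an anyonic Fock space~\cite{liguori}, reached through a weak-coupling limit of the kind studied in Ref.~\onlinecite{accardi}.

There is one exception to Eq.~(\ref{eq:wick}), which arises when $\Theta$ continues to restrict the separations. Apart from a set of positions of measure zero, this requires two points that are paired in both $\xi$ and $\eta$ and belong both to $U$ or both to $U^\dagger$. They are then adjacent in the operator product, so their phases with all other points cancel. Each such pair in $U$ contributes, per unit space-time area,
\begin{equation}
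-\lambda^2\!\int_{t>0}\!dx\,dt\sum_{s=\pm}\langle V^{-s}(x,t)V^s(0,0)\rangle=-\frac{u}{4\ell^2}-i\Sigma ,
\label{eq:self}
\end{equation}
with $\Sigma$ real. The real part follows because reversing $(x,t)$ conjugates the integrand. We remove $\Sigma$ by subtracting the constant energy density $\hbar\Sigma$ in $D$, which changes only the overall phase of $U$.

In the circuit, the average in the empty state is
\begin{equation}
\langle\alpha^{s_1}_{i_1}\alpha^{s_2}_{i_2}\cdots\rangle
=\langle\sigma^{s_1}_{i_1}\sigma^{s_2}_{i_2}\cdots\rangle\prod_{j<k}q^{s_js_k{\rm sgn}(i_j-i_k)},
\label{eq:latt}
\end{equation}
and similarly for $\beta$. It vanishes unless every label occurs an even number of times. At fixed order, the terms in which a label occurs four or more times sum to $O(\delta)$. The other terms are Riemann sums for Eq.~(\ref{eq:term}) with the replacement~(\ref{eq:wick}), since $\varepsilon/\delta=\lambda u\kappa/2$. The exceptional pairs come from the second-order term of a single gate. They contribute $-\varepsilon^2/2$ per area $u\delta^2/2$, in agreement with Eq.~(\ref{eq:self}). The two series thus have the same limit term by term.

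To control the remainders, we divide $D$ into finitely many time slabs of duration $\Delta$, with $u\Delta/\ell$ fixed, and write $U=\cdots U_2U_1$. Let $U_b^{(n)}$ be the term of order $n$ in $U_b$. Let $\psi$ be a product of such terms from earlier slabs, of total order $k$, applied to the initial state. Then $\|U_b^{(n)}\psi\|^2$ is an integral over $2n$ points in the slab and $2k$ earlier points. After taking absolute values, the time ordering supplies a factor $1/n!^2$.

We cover $D$ with a grid of squares of side $\Delta$ in the $(\xi,\eta)$ plane, and suppose that $n_c$ of the $2n$ points lie in the square $c$. There are $(2n)!/\prod_cn_c!$ such assignments, and the number of lists $\{n_c\}$ is polynomial in $n$. The slab meets at most four squares in each row or column of the grid. For either coordinate we therefore have
\begin{equation}
\prod_\nu N_\nu!\le5^{2n+2k}(2k)!\prod_cn_c! .
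\end{equation}
Applying Eq.~(\ref{eq:mom}) to both coordinates and using $(2n)!\le4^nn!^2$, we find
\begin{equation}
\|U_b^{(n)}\psi\|^2\le{\cal P}(n)\Big(C\,\frac{t_0}{\kappa}\,\frac{u\Delta}{\ell}\Big)^{2n}.
\label{eq:rem}
\end{equation}
The polynomial ${\cal P}$ depends on $k$ and the fixed parameters, but not on $y$. For the circuit, counting the pairings of equal labels in Eq.~(\ref{eq:latt}) gives Eq.~(\ref{eq:mom}) with $\Delta/\delta$ in place of $t_0\Delta$. Hence Eq.~(\ref{eq:rem}) also holds for the circuit, without the factor $t_0/\kappa$.

We choose $u\Delta/\ell$ so small that both bounds decay geometrically. This choice is independent of $\psi$. The series for $U_b\psi$ then converges uniformly in $y$ and in $\delta$, and multiplying it by the exponential series that removes $\Sigma$ preserves this property. We truncate $U_1$, then truncate $U_2$ acting on the truncated state, and so on. By unitarity the errors add. In both models the final state is thus approximated, uniformly and to any accuracy, by the same finite set of terms. The term-by-term comparison applies to these terms with the slab constraints included in $\Theta$. This proves Eq.~(\ref{eq:red}), and also the corresponding statement for the persistence probability $|\langle U\rangle|^2$. The proof applies to any bounded polygon $D$ that scales with $\ell$.

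It remains to make the gates local. Since spacelike gates commute, we may run the circuit in rows. In row $i$, cell $i$ passes the left-moving cells $j=i+1,\dots,i+M$ in turn, and the cells $i'>i$ are still empty. We always have $\sum r=\sum l$, and a gate acts nontrivially only if $r_i=l_j$. The two strings in $\alpha_i^+\beta_j^+$ then combine into $q^{2l_<}$, where $l_<=\sum_{j'<j}l_{j'}$. The gate becomes $q^{2r_il_<}G^0q^{-2r_il_<}$, with
\begin{equation}
G^0=\exp[-i\varepsilon(\sigma_i^+\tilde\sigma_j^++\sigma_i^-\tilde\sigma_j^-)].
\end{equation}
Along a row the outer factors telescope, leaving $q^{-2r_il_j}G^0$ at each meeting. The factor at the start of the row equals one. The factor left at the end is $q^{2r_i\sum l}=q^{2r_i\sum r}$, a phase that depends only on cells that never interact again.

Let $K$ not be an even integer, and define $\vartheta_0\in(0,\pi)$ by $e^{2i\vartheta_0}=q^2$. With $k=j-i$, we multiply the local gate by $e^{-i\vartheta_0k(r-l)}$ on the right and by $e^{i\vartheta_0[(k+1)r-(k-1)l-1]}$ on the left. Up to a constant, these factors cancel between successive gates, because $k$ increases by one along a right-moving cell and decreases by one along a left-moving cell. They do not affect the final occupations. Since $r-l$ is conserved, the resulting gate $G$ is the identity on $|rl\rangle=|01\rangle,|10\rangle$, and on $|00\rangle,|11\rangle$ it is
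\begin{equation}
g=e^{-i\vartheta_0}\begin{pmatrix}\cos\varepsilon&-i\sin\varepsilon\\-i\sin\varepsilon&\cos\varepsilon\end{pmatrix}.
\label{eq:g}
\end{equation}
This is a six-vertex gate.

\section{Stationary rate of the phase slips}
\label{sec:rate}

Each row acts on one right-moving cell and $M$ left-moving cells. The right-moving cell and the last left-moving cell enter empty. After the row, the right-moving cell and the first left-moving cell leave. We call it an emission when the right-moving cell leaves occupied, so that $N$ is the number of emissions.

If a row starts with all cells empty and has no emission, no pair can have been created in it. Both $P_0^\delta$ and the persistence probability of the circuit therefore equal $(\cos\varepsilon)^{2M\lfloor\tau/\delta\rfloor}$. Since $\varepsilon^2M=\Gamma_0\delta$, we obtain
\begin{equation}
\lim_{y\to0}|\langle U\rangle|^2=\lim_{y\to0}P_0=e^{-\Gamma_0\tau}
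\label{eq:pers}
\end{equation}
for all $z$ and $\tau$.

We now construct the stationary state in the factorized form used in Refs.~\onlinecite{prosen,vanicat}. For small $\varepsilon$, define $\vartheta\in(0,\pi)$ and $\mu>0$ by
\begin{equation}
\cos\vartheta=\frac{\cos\vartheta_0}{\cos\varepsilon},\qquad
\sinh\mu=\frac{\sin\vartheta}{\tan\varepsilon},
\end{equation}
and let
\begin{equation}
d_n=\frac{\sin(i\mu-n\vartheta)}{\sin i\mu},\qquad c_n=\frac{\sin n\vartheta}{\sin i\mu}.
\end{equation}
Then $d_1=e^{i\vartheta_0}/\cos\varepsilon$ and $c_1=-i\tan\varepsilon$, so the diagonal elements of $g$ are $1/d_1$ and the off-diagonal ones are $c_1/d_1$. The addition formulas give $|d_n|^2=1+|c_n|^2$ and
\begin{eqnarray}
&&g\begin{pmatrix}d_{n+1}\\c_n\end{pmatrix}=\begin{pmatrix}d_n\\c_{n+1}\end{pmatrix},
\label{eq:id1}\\
&&c_{n+1}d_n-c_nd_{n-1}=c_1(d_n^2-c_n^2).
\label{eq:id2}
\end{eqnarray}

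On the auxiliary states $|n)$, let $d$ and $c$ be diagonal with elements $d_n$ and $c_n$. Let $X|n)=\sqrt{c_{n+1}d_n}\,|n+1)$, and let $Y$ be the transpose of $X$. To a right-moving and a left-moving cell we assign, respectively,
\begin{equation}
A=\begin{pmatrix}d&Y\\X&c\end{pmatrix},\qquad
B=\begin{pmatrix}d&X\\Y&c\end{pmatrix},
\end{equation}
where the matrix indices are the occupations $0,1$ of the cell. These operators satisfy the Yang-Baxter relation
\begin{equation}
G\,AB=BA\,G .
\label{eq:rll}
\end{equation}
To verify it, call $|00\rangle,|11\rangle$ even and $|01\rangle,|10\rangle$ odd. The odd-odd elements of $AB$ and $BA$ coincide; they are $cd$, $X^2$, and $Y^2$. The even-odd and odd-even elements of Eq.~(\ref{eq:rll}) reduce to Eq.~(\ref{eq:id1}) and its transpose. The even-even block reads
\begin{equation}
g\begin{pmatrix}d^2&YX\\XY&c^2\end{pmatrix}=\begin{pmatrix}d^2&XY\\YX&c^2\end{pmatrix}g ,
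\end{equation}
which is Eq.~(\ref{eq:id2}).

Consider the operator $\Omega=(0|AB_1\cdots B_M|0)$ on the cells of a row. By Eq.~(\ref{eq:rll}), conjugation with the gates of the row turns it into $\Omega'=(0|B_1\cdots B_MA|0)$. Write $O_{nn'}=(n|B_2\cdots B_M|n')$, and list the cells in their spatial order. Since $d_0=1$ and $c_0=0$,
\begin{eqnarray}
\Omega&=&\sum_{n,n'=0,1}c_1^{(n+n')/2}\,|0\rangle\langle n|\otimes O_{nn'}\otimes|0\rangle\langle n'|,\nonumber\\
\Omega'&=&\sum_{n,n'=0,1}c_1^{(n+n')/2}\,|n\rangle\langle0|\otimes O_{nn'}\otimes|n'\rangle\langle0|.\quad
\label{eq:ends}
\end{eqnarray}
Tracing the two outer cells out of $\Omega'\Omega'^\dagger$ and replacing them by empty cells gives $\Omega\Omega^\dagger$. Hence
\begin{equation}
\rho=\Omega\Omega^\dagger/Z,\qquad Z={\rm tr}\,\Omega\Omega^\dagger ,
\end{equation}
is stationary.

Each matrix element of $\Omega$ involves at most one path in the auxiliary space. Summing the squared moduli gives $Z=(0|T^{M+1}|0)\ge1$, where $T$ is symmetric and tridiagonal with
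\begin{equation}
T_{nn}=|d_n|^2+|c_n|^2,\qquad T_{n,n+1}=|c_{n+1}d_n|.
\end{equation}
An emission corresponds to $n'=1$ in Eq.~(\ref{eq:ends}). The stationary number of emissions per unit time is therefore
\begin{equation}
\Gamma_\delta=\frac{\tan\varepsilon}{\delta}\,\frac{(0|T^M|1)}{(0|T^{M+1}|0)} .
\end{equation}
As $\delta\to0$ we have $\vartheta\to\vartheta_0$, and $|c_n|=\tan\varepsilon\,|\sin n\vartheta/\sin\vartheta|$ is $O(\varepsilon)$ uniformly in $n$. Thus $(T-1)/\varepsilon$ is uniformly bounded and converges strongly to the matrix $J$ of Eq.~(\ref{eq:J}). Since $M\varepsilon=z$, it follows that $T^M\to e^{zJ}$ strongly. Using $J|0)=|1)$, we obtain
\begin{equation}
\lim_{\delta\to0}\Gamma_\delta=\frac{u}{2\ell}F_K(z).
\label{eq:Gd}
\end{equation}

In Eq.~(\ref{eq:def}) the system starts from the empty state, and $\tau\to\infty$ is the last limit. We must show that this gives the same rate. From here on $C$ may depend on $K$ and $z$, but not on $\delta$.

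Let $m$ be the number of occupied left-moving cells in the lattice at the start of a row. The operator $\Omega$ conserves $r-\sum l$, so $\rho$ commutes with $m$. We may measure $m$ initially and measure every outgoing cell without changing the statistics of the emissions. Then $m$ is definite at the start of each row. We need three estimates.

First, $\Omega$ maps the empty state $|\emptyset\rangle$ to itself, so that $\Omega\Omega^\dagger\ge|\emptyset\rangle\langle\emptyset|$. Moreover, inserting $16^m$ into ${\rm tr}\,\Omega\Omega^\dagger$ multiplies only $O(\varepsilon)$ terms of $T$ by $16$. Hence
\begin{equation}
|\emptyset\rangle\langle\emptyset|\le C\rho,\qquad {\rm tr}(16^m\rho)\le C .
\label{eq:dom}
\end{equation}

Second, we bound the probability of an emission from any state with given $m$. A row with an emission consists of $k+1$ creations alternating with $k$ annihilations. The initial and final occupations fix this history, and its amplitude has modulus at most $\varepsilon^{2k+1}$. For given $k$, the matrix of amplitudes has at most $\binom mkM^{k+1}$ nonzero elements per column and $\binom{m+1}{k+1}M^k$ per row. By the Schur test, its norm is at most $\varepsilon\sqrt{M(m+1)}\binom mk(\varepsilon^2M)^k$. Summing over $k$ and squaring, we find that the emission probability is at most
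\begin{equation}
\Gamma_0\delta\,(m+1)(1+\Gamma_0\delta)^{2m}\le4^m\Gamma_0\delta
\label{eq:em}
\end{equation}
for small $\delta$. The number $N$ is the sum of the conditional emission probabilities plus a martingale whose variance is at most the mean of that sum. Equations~(\ref{eq:dom}) and (\ref{eq:em}) then give
\begin{equation}
\langle N^2\rangle\le C(1+\Gamma_0\tau)^2
\label{eq:N2}
\end{equation}
in the stationary state, and hence also for the empty initial state. Consequently the limits in Eq.~(\ref{eq:red}) sum to one, and the mean $\bar N_\delta(\tau)$ of the circuit converges to $\bar N(\tau)$.

Third, we show that the lattice empties within a time that stays bounded as $\delta\to0$. In a row without an emission, every creation is followed by an annihilation at a larger $j$. Neither $m$ nor the largest occupied label can increase. After $M$ such rows, which take a time $2L/u$, we therefore have $m=0$. Starting from $m\le m_0$, this happens with probability at least $(1-4^{m_0}z^2/M)^M$, which exceeds some $h(m_0)>0$ for large $M$. Let $\tau_*$ be the first time at which $m=0$ in the stationary process. Iterating over $k$ intervals of length $2L/u$ and using Eq.~(\ref{eq:dom}), we obtain
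\begin{equation}
{\rm Prob}(\tau_*>2kL/u)\le C\,16^{-m_0}+[1-h(m_0)]^k .
\end{equation}
For every $s>0$ there is thus a time $\tau_1$ such that ${\rm Prob}(\tau_*>\tau_1)\le s$ for all small $\delta$.

After $\tau_*$, the stationary process is a copy of the process that starts from the empty state. Since $\bar N_\delta(\tau)$ is nondecreasing, we have
\begin{eqnarray}
\Gamma_\delta\tau&\ge&(1-s)\bar N_\delta(\tau-\tau_1),\nonumber\\
\Gamma_\delta\tau&\le&\Gamma_\delta\tau_1+\bar N_\delta(\tau)+C\sqrt s\,(1+\Gamma_0\tau).
\end{eqnarray}
The last term bounds the contribution of $\tau_*>\tau_1$ by Eq.~(\ref{eq:N2}) and the Schwarz inequality. We let $\delta\to0$, divide by $\tau$, and then let $\tau\to\infty$ and $s\to0$. The limit in Eq.~(\ref{eq:def}) therefore exists, and it is
\begin{equation}
\Gamma=\frac{u}{2\ell}\,F_K\!\Big(\frac L\ell\Big).
\label{eq:final}
\end{equation}
Together with Eq.~(\ref{eq:G0}), this is Eq.~(\ref{eq:main}).

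\section{Discussion of the scaling function}
\label{sec:disc}

For a short lattice, we use $(0|J^2|0)=1$ and $(0|J^4|0)=3+2\cos\pi K$ to find
\begin{equation}
\Gamma=\Gamma_0\Big[1+\frac{z^2}{3}\cos\pi K+O(z^4)\Big].
\label{eq:small}
\end{equation}
At this order the slips stimulate one another when $\cos\pi K>0$ and block one another when $\cos\pi K<0$.

For a long lattice, note that $(0|e^{zJ}|0)$ is the Laplace transform of the spectral measure of $|0)$. The derivative $F_K'$ is a variance, so $F_K$ increases, and it tends to the upper edge of that measure. For irrational $K$ the vector $|0)$ is cyclic. For rational $K$ the matrix $J$ splits into identical finite blocks, and $|0)$ is cyclic for the first. Since the spectrum is symmetric, the edge is $\|J\|$ in both cases. For $L\gg\ell$ and $pa\ll\hbar$ we obtain
\begin{equation}
\Gamma\simeq\frac{u\|J\|}{2\ell}\simeq
\frac{\pi yu\|J\|}{a\,\Gamma_{\rm E}(K)}\Big(\frac{Kpa}{\hbar}\Big)^{K-1},
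\label{eq:sat}
\end{equation}
where $1\le\|J\|\le2/|\sin(\pi K/2)|$. The rate is of first order in the lattice strength and is independent of $L$. At fixed $L$, the resistance $\propto\Gamma/p$ crosses over from $Lp^{2K-3}$ to $p^{K-2}$ as $p$ increases through the value at which $\ell=L$.

For rational $K$ the function $F_K$ is elementary. For example,
\begin{equation}
F_3(z)=\tanh z,\qquad F_{8/3}(z)=\sqrt2\tanh\frac{z}{\sqrt2},
\end{equation}
and $F_{5/2}(\infty)=(1+\sqrt3)/\sqrt2$.

For irrational $K$ we use the chiral gauge of the Hofstadter problem~\cite{hofstadter,chiral}. Extend $n$ to all integers, let $S|n)=|n+1)$, and set $S_\pm=\mp ie^{\pm i\vartheta_0n}S$. These unitaries obey $S_+S_-=e^{i\pi K}S_-S_+$. They are magnetic translations with $K/2$ flux quanta per plaquette. At irrational flux the spectrum of $S_++S_-+{\rm h.c.}$ is the same in every representation~\cite{davidson}, and we denote its upper edge by $E(K/2)$. In the present representation the hopping amplitudes are $2\sin n\vartheta_0$. The chain breaks at $n=0$ into two halves, each equivalent to $2J\sin\vartheta_0$. Hence
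\begin{equation}
\|J\|=\frac{E(K/2)}{2|\sin(\pi K/2)|}.
\label{eq:hof}
\end{equation}

The function $E$ is continuous and has period one, with $E(0)=4$ and $E(1/2)=2\sqrt2$. As irrational $K$ approaches the Mott transition at $K=2$, the coefficient grows as $4/[\pi(K-2)]$. As it approaches $3$, the coefficient tends to $\sqrt2$, whereas it equals $1$ at $K=3$ itself. At finite $z$ the rate is continuous in $K$. Similar jumps occur in the current of the boundary-driven XXZ chain~\cite{narula}, and a fractal coefficient also appears in the low-temperature Drude weight of that chain~\cite{urichuk}.

The saturation has a simple interpretation. A slip emits one right-moving and one left-moving wave packet, each with a frequency close to $\omega$. By Eq.~(\ref{eq:wick}), these packets are anyons with exchange phase $\pi K$. They remain in the lattice for a time of order $L/u$, and the slips cease to be independent when several occur within that time, i.e., when $z\gtrsim1$. The criterion of Ref.~\onlinecite{dp} for a dilute instanton gas instead compares the rate with the inverse bounce time, which is of order $\omega$. Since $\Gamma/\omega\propto yp^{K-2}$ in Eq.~(\ref{eq:sat}), the instantons remain dilute in that sense even when the rate has saturated.

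We finally estimate how far the result extends beyond the Hamiltonian~(\ref{eq:H}). This paragraph is a scaling argument and not a proof. For $K>2$ the lattice strength at the scale $\omega$ decreases as $p^{K-2}$, so a slow flow should approach the weak-lattice limit even in a deeper lattice, provided that its ends do not reflect sound. Band curvature~\cite{imambekov}, which we have omitted, dephases the emitted packets over a length $\ell_c\sim a(\hbar/pa)^2$. With particle-hole symmetry, as in the quantum rotor model, this length is $a(\hbar/pa)^3$. Equation~(\ref{eq:final}) should apply for $L\ll\ell_c$. The window $\ell\ll L\ll\ell_c$ then widens without bound as $p\to0$ if $2<K<3$, or if $2<K<4$ in the symmetric case. The values $K=2.17$, $2.37$, and $2.52$ simulated in Ref.~\onlinecite{dp} lie in this range. Those simulations extracted the rate from the persistence probability, for which Eq.~(\ref{eq:pers}) also gives the exponent $2K-2$.

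\section{Comparison with independent calculations}
\label{sec:check}

Equation~(\ref{eq:small}) can be checked without the stationary state. Suppose that two slips emit packets at $\xi_1<\xi_2$ and $\eta_1<\eta_2$. The slips occur either at $(\xi_1,\eta_1)$ and $(\xi_2,\eta_2)$, or at $(\xi_1,\eta_2)$ and $(\xi_2,\eta_1)$. By Eq.~(\ref{eq:wick}), the two amplitudes differ by the phase $q^2$. To fourth order in the lattice strength,
\begin{equation}
P_2=\tfrac12(\Gamma_0\tau)^2+2{\cal V}\cos\pi K ,
\end{equation}
where ${\cal V}$ is $(u/2\ell)^4$ times the measure of the light-cone rectangles whose four corners lie in $D$. At this order $\bar N=1-P_0+P_2=\Gamma_0\tau+2{\cal V}\cos\pi K$. For $\tau\gg L/u$ the measure is $\tau(2L/u)^3/6$, so that ${\cal V}=\Gamma_0\tau z^2/6$. This reproduces Eq.~(\ref{eq:small}). The same calculation gives the Fano factor $1+(2z^2/3)\cos\pi K$ at this order, which is the first correction to Poisson statistics.

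The calculation also applies when a lattice with $L\gg u\tau$ is switched on everywhere at once, which resembles the homogeneous setting of Ref.~\onlinecite{dp}. The measure is then $4L\tau^3/(3u)$, and to fourth order
\begin{equation}
\bar N=\Gamma_0\tau\Big[1+\frac13\Big(\frac{u\tau}{\ell}\Big)^2\cos\pi K\Big].
\end{equation}
The correlations between slips are thus a bulk effect, and they set in at times of order $\ell/u$.

Two free theories provide checks at all orders. For odd $K$ the emitted packets are fermions, as they are at $K=1$, where the model is a Bragg mirror for free fermions. The rate is then the reflection probability integrated over frequency with the measure $d\omega/2\pi$. For a nonabsorbing crystal this integral differs from its Born value by Darwin's extinction factor $(\tanh z)/z$~\cite{darwin}, which is our $F_K(z)/z$.

When $K$ tends to an even integer, the packets become bosons and $J_{n-1,n}\to n$. The moments of $J$ tend to the secant numbers, and the Taylor coefficients of $F_K$ tend to those of $\tan z$. The pole at $z=\pi/2$ is the known threshold of a backward-wave parametric oscillator~\cite{harris}. This instability is the reason for excluding even $K$ from Eq.~(\ref{eq:final}).

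\section{Conclusions}
\label{sec:sum}

We have obtained the stationary rate of quantum phase slips to all orders for a TL liquid flowing through a weak commensurate lattice. The rate $\Gamma_0\propto Lp^{2K-2}$ gives the waiting time for the first slip exactly, but it gives the dissipation only when $\Gamma_0L/u\ll1$. Equation~(\ref{eq:main}) relates the two rates without any adjustable parameter. In a long lattice the rate saturates at a value proportional to $p^{K-1}$.

The proof concerns the sine-Gordon model at zero temperature, in the limit specified in Sec.~\ref{sec:model}. Its application to the Bose-Hubbard model rests on the estimate in Sec.~\ref{sec:disc}, which could be tested by computing the persistence probability and the mean number of slips in the same simulation. The long-time decay on a ring that is entirely covered by the lattice, and the rate for $L\gg\ell_c$, remain open.

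\begin{thebibliography}{99}

\bibitem{arutyunov} K. Yu. Arutyunov, D. S. Golubev, and A. D. Zaikin, Phys. Rep. {\bf 464}, 1 (2008).

\bibitem{fertig} C. D. Fertig {\it et al.}, Phys. Rev. Lett. {\bf 94}, 120403 (2005).

\bibitem{tanzi} L. Tanzi {\it et al.}, Sci. Rep. {\bf 6}, 25965 (2016).

\bibitem{haller} E. Haller {\it et al.}, Nature {\bf 466}, 597 (2010).

\bibitem{lebrat} M. Lebrat {\it et al.}, Phys. Rev. X {\bf 8}, 011053 (2018).

\bibitem{dp} I. Danshita and A. Polkovnikov, Phys. Rev. A {\bf 85}, 023638 (2012); arXiv:1110.4306.

\bibitem{danshita13} I. Danshita, Phys. Rev. Lett. {\bf 111}, 025303 (2013).

\bibitem{zaikin} A. D. Zaikin, D. S. Golubev, A. van Otterlo, and G. T. Zim\'anyi, Phys. Rev. Lett. {\bf 78}, 1552 (1997).

\bibitem{semenov} A. G. Semenov and A. D. Zaikin, {\it Full counting statistics of quantum phase slips}, arXiv:1901.02566.

\bibitem{fls} P. Fendley, A. W. W. Ludwig, and H. Saleur, Phys. Rev. B {\bf 52}, 8934 (1995).

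\bibitem{starykh} O. A. Starykh and D. L. Maslov, Phys. Rev. Lett. {\bf 80}, 1694 (1998).

\bibitem{ponomarenko} V. V. Ponomarenko and N. Nagaosa, Phys. Rev. Lett. {\bf 81}, 2304 (1998).

\bibitem{destri} C. Destri and H. J. de Vega, Nucl. Phys. B {\bf 290}, 363 (1987).

\bibitem{prosen} T. Prosen, Phys. Rev. Lett. {\bf 107}, 137201 (2011); J. Phys. A {\bf 48}, 373001 (2015).

\bibitem{vanicat} M. Vanicat, L. Zadnik, and T. Prosen, Phys. Rev. Lett. {\bf 121}, 030606 (2018).

\bibitem{popkov} V. Popkov and T. Prosen, Phys. Rev. Lett. {\bf 135}, 070401 (2025).

\bibitem{giamarchi} T. Giamarchi, {\it Quantum Physics in One Dimension} (Oxford University Press, Oxford, 2004).

\bibitem{onsager} L. Onsager, J. Phys. Chem. {\bf 43}, 189 (1939); J. Gunson and L. S. Panta, Commun. Math. Phys. {\bf 52}, 295 (1977); J. Junnila, E. Saksman, and C. Webb, Ann. Appl. Probab. {\bf 30}, 2099 (2020).

\bibitem{liguori} A. Liguori and M. Mintchev, Commun. Math. Phys. {\bf 169}, 635 (1995).

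\bibitem{accardi} L. Accardi, Y. G. Lu, and I. Volovich, {\it Quantum Theory and Its Stochastic Limit} (Springer, Berlin, 2002).

\bibitem{hofstadter} D. R. Hofstadter, Phys. Rev. B {\bf 14}, 2239 (1976).

\bibitem{chiral} P. B. Wiegmann and A. V. Zabrodin, Phys. Rev. Lett. {\bf 72}, 1890 (1994); S. Becker, S. Jitomirskaya, and I. Krasovsky, arXiv:1909.04429.

\bibitem{davidson} K. R. Davidson, {\it $C^*$-Algebras by Example} (American Mathematical Society, Providence, 1996), Chap.~VI.

\bibitem{narula} R. Narula, {\it Tunneling governs the current jumps of the boundary-driven XXZ chain}, arXiv:2611.35513.

\bibitem{urichuk} A. Urichuk, J. Sirker, and A. Kl\"umper, {\it Analytical results for the low-temperature Drude weight of the XXZ spin chain}, arXiv:2104.03266.

\bibitem{imambekov} A. Imambekov, T. L. Schmidt, and L. I. Glazman, Rev. Mod. Phys. {\bf 84}, 1253 (2012).

\bibitem{darwin} C. G. Darwin, Philos. Mag. {\bf 43}, 800 (1922); W. H. Zachariasen, {\it Theory of X-Ray Diffraction in Crystals} (Wiley, New York, 1945).

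\bibitem{harris} S. E. Harris, Appl. Phys. Lett. {\bf 9}, 114 (1966).

\end{thebibliography}

\end{document}
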